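\documentclass[a4paper]{amsart}
\usepackage[left=32truemm,right=32truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title[Strichartz estimates for superquadratic potentials]{Strichartz estimates without loss for superquadratic potentials and their applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yajima and Zhang proved Strichartz estimates with a loss of derivatives for potentials growing like $|x|^m$, $m>2$. For a class of such potentials on the line, containing $|x|^m$ and all confining polynomials of degree at least four, we show that the space-time $L^q$ estimate holds with no loss exactly when $q<4$, and we find the sharp logarithmic loss at $q=4$. For $-\Delta+|x|^m$ in higher dimensions a loss occurs for every $q>2$. As applications, we prove that the trapped nonlinear Schr\"odinger equation on the line is globally well-posed in $L^2$ for every power $1<p<3$, which is the full range of the perturbative theory, and that the cubic equation is globally well-posed at every positive regularity below the energy space.
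\end{abstract}

\maketitle

\section{Introduction}
\subsection{Main result}

Let $H=-\Delta+V$. If $V$ is smooth and at most quadratic, then $e^{-itH}$ disperses for short times like the free propagator \cite{Fujiwara}, and all the free Strichartz estimates hold locally in time. This mechanism breaks down when $V$ grows like $|x|^m$ with $m>2$. A classical particle of energy $E$ then crosses the well about $E^{\frac12-\frac1m}$ times in unit time, and in one dimension the kernel of $e^{-itH}$ is nowhere $C^1$ \cite{Yajima}. Yajima and Zhang obtained a substitute by adding up the estimates for the single crossings. We write $\|f\|_{\cH^s}=\|H^{s/2}f\|_{L^2}$.

\begin{thm}[\cite{YZ04}]\label{t:YZ}
Let $V\geq1$ be smooth on $\R^d$, with $V\sim\langle x\rangle^m$ and $|\partial^\gamma V|\lesssim_\gamma\langle x\rangle^{m-|\gamma|}$, $m>2$. For every Schr\"odinger admissible pair $(q,r)$,
\[
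\|e^{-itH}f\|_{L^q([0,1];L^r(\R^d))}\lesssim\|f\|_{\cH^s},\qquad s>\tfrac2q\bigl(\tfrac12-\tfrac1m\bigr).
\]
\end{thm}

Mizutani \cite{Mizutani} reached the endpoint value of $s$ for $r<\infty$. In one dimension these results bound the norm in $L^q([0,1]\times\R)$, $2<q\le6$, at the cost of $(\frac12-\frac1q)(\frac12-\frac1m)$ derivatives. To our knowledge, it has remained open whether this cost can be avoided for any $q>2$. The question decides whether the usual $L^2$ theory of the nonlinear equation survives in such a trap, and we answer it here.

Except in Proposition~\ref{p:higher}, we take $d=1$ and $V\in C^2(\R)$ with $V\ge1$. We assume that for some $m>2$ and all large $|x|$, the potential is $C^3$ and
\begin{equation}\label{e:V}
|V^{(k)}(x)|\lesssim|x|^{m-k}\quad(0\le k\le3),\qquad (\sqrt V)''(x)\gtrsim|x|^{\frac m2-2}.
\end{equation}
Up to an additive constant, which only changes the phase of solutions, this covers $|x|^m$, $\langle x\rangle^m$ and all polynomials of even degree $m\geq4$ with positive leading coefficient.

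\begin{thm}\label{t:main}
There is $\beta=\beta(m)>0$ such that the following hold for $0<T\le1$.
\begin{enumerate}[(i)]
\item If $2\le q<4$, then
\begin{equation}\label{e:main}
\|e^{-itH}f\|_{L^q([0,T]\times\R)}\lesssim_q T^\beta\|f\|_{L^2}.
\end{equation}
\item At the endpoint,
\[
\|e^{-itH}f\|_{L^4([0,T]\times\R)}\lesssim T^\beta\bigl\|(\log(1+H))^{\frac14}f\bigr\|_{L^2}.
\]
\item For every large eigenvalue $E$ there is $f\ne0$ with spectrum in $[E,2E]$ and
\[
\|e^{-itH}f\|_{L^4([0,T]\times\R)}\gtrsim_T(\log E)^{\frac14}\|f\|_{L^2}.
\]
Consequently \eqref{e:main} fails for all $q\ge4$.
\end{enumerate}
\end{thm}

The threshold does not depend on $m$: the range $q\le6$ of the harmonic oscillator drops to $q<4$ as soon as $m>2$. In higher dimensions only the conservation of mass remains.

\begin{prop}\label{p:higher}
Let $d\ge2$, $m>2$ and $H=-\Delta+|x|^m$. There are unit vectors $f_n\in L^2(\R^d)$ such that $\inf_{0\le t\le1}\|e^{-itH}f_n\|_{L^q(\R^d)}\to\infty$ for every $q>2$.
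\end{prop}

The proof of Theorem~\ref{t:main} is an $L^4$ biorthogonality argument in the tradition of Fefferman \cite{Fefferman}, Zygmund \cite{Zygmund} and C\'ordoba \cite{Cordoba}. The eigenvalues $\lambda_j$ grow like $j^a$ with $a=\frac{2m}{m+2}$, so they have no useful arithmetic structure. We count pairs with given $j+k$ and nearly given $\lambda_j+\lambda_k$ from two derivatives alone, as Bulj--Inami--Shiraki \cite{BIS} do for the curves $(\xi,|\xi|^a)$. The further difficulty is that momentum is not conserved in a trap. Products $\varphi_j\varphi_k$ of eigenfunctions with different values of $j+k$ are therefore not orthogonal. We replace orthogonality by an exact identity for four eigenfunctions (Lemma~\ref{l:identity}), which needs no analysis of oscillation at the turning points. Identities of a related kind were used on compact manifolds by Hani \cite{Hani}.

\subsection{Well-posedness in \texorpdfstring{$L^2$}{L2}}

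Consider the equation
\begin{equation}\label{e:NLS}
i\partial_tu=Hu\pm|u|^{p-1}u,\qquad u(0)=f,
\end{equation}
always understood in Duhamel form and with either sign. For $V=0$, Tsutsumi \cite{Tsutsumi} proved global well-posedness in $L^2(\R)$ for $1<p<5$, and the same proof works for at most quadratic potentials; see \cite{Carles} for a survey. For superquadratic potentials, the $L^2$ problem was taken up by Yajima--Zhang \cite{YZ01}. Their argument rests on a smoothing effect, and applies to nonlinearities of small power that decay in $x$. We know of no earlier $L^2$ result for \eqref{e:NLS} itself.

\begin{cor}\label{c:L2}
\begin{enumerate}[(i)]
\item Let $1<p<3$. For each $f\in L^2(\R)$, \eqref{e:NLS} has a unique solution in $C(\R;L^2)\cap L^{p+1}_{\rm loc}(\R;L^{p+1})$. Mass is conserved, and the flow is Lipschitz on bounded subsets of $L^2$, locally uniformly in time. For $0<T\le1$ and small $\|f\|_{L^2}$,
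\begin{equation}\label{e:pert}
\|u(T)-e^{-iTH}f\|_{L^2}\le C\|f\|_{L^2}^p.
\end{equation}
\item Let $p\ge3$ and $0<T\le1$. There is no $C$ such that \eqref{e:pert} holds for all solutions $u\in C([0,T];\cH^1)$ of sufficiently small mass.
\end{enumerate}
\end{cor}

\subsection{The cubic equation}

The borderline power $p=3$ gives the Gross--Pitaevskii equation. Theorem~\ref{t:YZ} yields local well-posedness in $\cH^s$ for $s>\frac14-\frac1{2m}$ (see \cite{YZ04,Thomann}), and the conservation laws give global well-posedness in $\cH^1$. Dinh--Rougerie \cite{DR} constructed global solutions for almost every datum with respect to the Gibbs measure, which lives in $\cH^s$ for $s<\frac12-\frac1m$. We obtain global solutions for all data of any positive regularity.

\begin{thm}\label{t:cubic}
Let $p=3$.
\begin{enumerate}[(i)]
\item Let $0<s<1$. For each $f\in\cH^s$, \eqref{e:NLS} has a solution $u\in C(\R;\cH^s)$. It is the only solution in $C(\R;L^2)$ that belongs to $L^r_{\rm loc}(\R;L^r)$ for some $r>4$. The map $f\mapsto u$ is continuous from $\cH^s$ to $C([-T,T];\cH^s)$ for every $T$.
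\item For $0<T\le1$, the map $f\mapsto u(T)$, defined on $\cH^1$, is not Fr\'echet differentiable at $0$ with respect to the $L^2$ norm.
\end{enumerate}
\end{thm}

The negative statements above exclude a perturbative $L^2$ theory for $p\geq3$. We do not decide whether the flow has a merely continuous extension to $L^2$ in that range.

\subsection*{Notation}
The eigenvalues of $H$ are $\lambda_0<\lambda_1<\cdots$, with real normalized eigenfunctions $\varphi_j$. We put $P_{\le E}=1_{[0,E]}(H)$ and $\|\cdot\|_q=\|\cdot\|_{L^q(\R)}$. To an energy $E$ we attach
\[
L=E^{\frac1m},\qquad\omega=E^{\frac12}/L,\qquad n=E^{\frac12}L=\omega L^2.
\]
These measure the width of the well, the classical frequency and the quantum number. All three are positive powers of $E$. Implicit constants may depend on $V$.

\subsection*{Overview}
Section~\ref{s:main} contains the linear results. Corollary~\ref{c:L2} is derived in Section~\ref{s:L2} and Theorem~\ref{t:cubic} in Section~\ref{s:cubic}. The classical facts on eigenfunctions that we use are checked in the Appendix.

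\section{Proof of Theorem~\ref{t:main}}\label{s:main}
\subsection{Lemmas}

For large $\lambda$, let $X>0$ solve $V(X)=\lambda$, and set
\[
\cA(\lambda)=\frac1\pi\int_\R(\lambda-V)_+^{\frac12}\,dx,\qquad S(\lambda,x)=\int_x^{X}(\lambda-V)^{\frac12}\,dx'.
\]
The first lemma is essentially known \cite{Titchmarsh,Yajima,YZ01}; see the Appendix.

\begin{lem}\label{l:spec}
Let $\lambda$ be large, with $\lambda=\lambda_j$ in \textup{(b)--(d)}, and let $L,\omega,n$ be attached to $\lambda$.
\begin{enumerate}[(a)]
\item $\cA'(\lambda)\sim\omega^{-1}$ and $-\cA''(\lambda)\sim(\lambda\omega)^{-1}$.
\item $\cA(\lambda_j)=j+\frac12+O(n^{-1})$. In particular $\lambda_{j+1}-\lambda_j\sim\omega$.
\item $\|\varphi_j\|_q\lesssim_qL^{\frac1q-\frac12}$ for $2\le q<4$, and
\[
\|\varphi_j\|_4+\lambda^{-\frac12}\|\varphi_j'\|_4+\lambda^{-1}\|V\varphi_j\|_4\lesssim(L^{-1}\log\lambda)^{\frac14}.
\]
\item A multiple $y_j$ of $\varphi_j$ with $\|y_j\|_2^2\sim\omega^{-1}$ satisfies
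\[
y_j(x)=(\lambda-V(x))^{-\frac14}\bigl(\cos(S-\tfrac\pi4)+O(S^{-1})\bigr)
\]
whenever $0\le x<X$ and $S=S(\lambda,x)\ge1$.
\end{enumerate}
\end{lem}

Fix a large $E$. A \emph{pair} is an ordered couple $\alpha=(j,k)$ with $\lambda_j,\lambda_k\in[E,4E]$. We write
\[
|\alpha|=j+k,\qquad\sigma_\alpha=\lambda_j+\lambda_k,\qquad D_\alpha=(\lambda_j-\lambda_k)^2,\qquad\psi_\alpha=\varphi_j\varphi_k.
\]

\begin{lem}\label{l:res}
If $1\le\rho\le\omega^{1/2}$ and $|\sigma_\alpha-\sigma_{\alpha'}|\le2\rho$, then for some $\gamma\sim1$,
\[
|\alpha'|-|\alpha|=\gamma\,\frac{D_\alpha-D_{\alpha'}}{E\omega}+O\Bigl(\frac\rho\omega\Bigr).
\]
\end{lem}

\begin{proof}
Put $G(\sigma,D)=\cA(\frac{\sigma+\sqrt D}2)+\cA(\frac{\sigma-\sqrt D}2)$. By Lemma~\ref{l:spec}(b) and $n\geq\omega$, we have $|\alpha|+1=G(\sigma_\alpha,D_\alpha)+O(\omega^{-1})$. By Lemma~\ref{l:spec}(a), $|\partial_\sigma G|\lesssim\omega^{-1}$ and
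\[
-\partial_DG=\frac{\cA'(\frac{\sigma-\sqrt D}2)-\cA'(\frac{\sigma+\sqrt D}2)}{4\sqrt D}\sim\frac1{E\omega}.
\]
Now apply the mean value theorem in each variable.
\end{proof}

The next identity is stated with a parameter $\kappa$, which will be needed in Section~\ref{s:cubic}.

\begin{lem}\label{l:identity}
Let $U=V+\kappa^2$, and let $\phi_1,\dots,\phi_4$ be real eigenfunctions of $-\partial_x^2+U$ with eigenvalues $\mu_1,\dots,\mu_4$. Put
\[
\psi=\phi_1\phi_2,\qquad\chi=\phi_1'\phi_2',\qquad\sigma=\mu_1+\mu_2,\qquad\Pi=\mu_1\mu_2,
\]
and define $\wt\psi,\wt\chi,\wt\sigma,\wt\Pi$ in the same way from $\phi_3,\phi_4$. Then
\begin{equation}\label{e:identity}
2(\Pi-\wt\Pi)I=(\sigma-\wt\sigma)B+R,
\end{equation}
where
\[
I=\int\psi\wt\psi,\qquad B=\int\bigl(2U\psi\wt\psi+\chi\wt\psi+\psi\wt\chi\bigr),\qquad R=\int V'\bigl(\psi\wt\psi'-\psi'\wt\psi\bigr).
\]
\end{lem}

\begin{proof}
From $\phi_i''=(U-\mu_i)\phi_i$ we get
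\[
\psi''=(2U-\sigma)\psi+2\chi,\qquad\chi''=V'\psi'+(2U-\sigma)\chi+2(U^2-\sigma U+\Pi)\psi,
\]
and the same formulas with tildes. Hence
\[
\chi''\wt\psi-\chi\wt\psi''=V'\psi'\wt\psi-(\sigma-\wt\sigma)\chi\wt\psi+2(U^2-\sigma U+\Pi)\psi\wt\psi-2\chi\wt\chi.
\]
The left side has integral zero, since eigenfunctions decay rapidly. Subtracting the formula with $(\phi_1,\phi_2)$ and $(\phi_3,\phi_4)$ exchanged, and integrating, gives \eqref{e:identity}.
\end{proof}

\begin{lem}\label{l:orth}
If $|\sigma_\alpha-\sigma_{\alpha'}|\le1$, then
\[
|\langle\psi_\alpha,\psi_{\alpha'}\rangle|\lesssim\frac{\log E}{L}\cdot\frac1{1+\bigl||\alpha|-|\alpha'|\bigr|}.
\]
\end{lem}

\begin{proof}
Take $\kappa=0$, $\psi=\psi_\alpha$ and $\wt\psi=\psi_{\alpha'}$ in Lemma~\ref{l:identity}. Since $|V'|\lesssim(E+V)/L$, H\"older's inequality and Lemma~\ref{l:spec}(c) give
\[
|I|+E^{-1}|B|+(E\omega)^{-1}|R|\lesssim L^{-1}\log E.
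\]
This settles the case $|\alpha|=|\alpha'|$. As $4\Pi=\sigma_\alpha^2-D_\alpha$ and $4\wt\Pi=\sigma_{\alpha'}^2-D_{\alpha'}$, the identity \eqref{e:identity} also gives
\[
|D_\alpha-D_{\alpha'}||I|\lesssim E|I|+|B|+|R|\lesssim E\omega L^{-1}\log E.
\]
If $|\alpha|\ne|\alpha'|$, then $|D_\alpha-D_{\alpha'}|\gtrsim E\omega\bigl||\alpha|-|\alpha'|\bigr|$ by Lemma~\ref{l:res}, and the claim follows.
\end{proof}

Finally, for real $\tau_i$ and vectors $h_i$ in a Hilbert space,
\begin{equation}\label{e:fejer}
\int_0^{1/\rho}\Bigl\|\sum_ie^{-it\tau_i}h_i\Bigr\|^2dt\lesssim\frac1\rho\sum_{|\tau_i-\tau_{i'}|\le\rho}|\langle h_i,h_{i'}\rangle|.
\end{equation}
To see this, majorize $1_{[0,1/\rho]}$ by a multiple of $(\rho t)^{-2}\sin^2(\rho t/2)$, whose Fourier transform is supported in $[-\rho,\rho]$.

\subsection{Proof of Theorem~\ref{t:main}(i) and (ii)}

By interpolation with the trivial case $q=2$, we may assume $3\le q\le4$. Suppose first that $f=\sum a_j\varphi_j$ has spectrum in $[E,4E]$, with $E$ large and $\|f\|_2=1$. Let $u=e^{-itH}f$.

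\smallskip\noindent\emph{Step 1: decomposition.}
Put $W=E^{1/2}\omega^{1/4}$. Let $J_b$ be the set of indices with $\lambda_j\in[E+bW,E+(b+1)W)\cap[E,4E]$, and let $u_b$ be the corresponding part of $u$. Call a pair \emph{far} if its indices lie in blocks $J_b,J_{b'}$ with $|b-b'|\ge2$. Such a pair has $D_\alpha\ge W^2$. Then
\[
u^2=\sum_{|b-b'|\le1}u_bu_{b'}+F,\qquad F=\sum_{\alpha=(j,k)\text{ far}}a_ja_ke^{-it\sigma_\alpha}\psi_\alpha,
\]
and so
\begin{equation}\label{e:square}
|u|^2\le3\sum_b|u_b|^2+|F|,\qquad\|F\|_{L^1([0,1]\times\R)}\le4.
\end{equation}

\smallskip\noindent\emph{Step 2: far pairs.}
Fix $\alpha$ and an integer $\nu$. Consider the far pairs $\alpha'=(j',k')$ with $|\alpha'|=\nu$ and $|\sigma_{\alpha'}-\sigma_\alpha|\le1$. By Lemma~\ref{l:res}, any two of them have values of $D$ within $O(E)$, hence values of $\sqrt D$ within $O(E/W)$. Thus $\lambda_{j'}=\frac12(\sigma_{\alpha'}\pm\sqrt{D_{\alpha'}})$ lies in two intervals of length $O(E/W)$. Eigenvalues are $\sim\omega$ apart, so the number of these pairs is
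\[
O\bigl(1+E/(W\omega)\bigr)=O(1+L\omega^{-\frac14}).
\]
Only $O(n)$ values of $\nu$ occur. Hence \eqref{e:fejer} with $\rho=1$, Lemma~\ref{l:orth} and Schur's test give
\[
\|F\|_{L^2([0,1]\times\R)}^2\lesssim(\log E)^2\bigl(L^{-1}+\omega^{-\frac14}\bigr).
\]
Interpolating with the $L^1$ bound, we find $c=c(m)>0$ such that
\begin{equation}\label{e:far}
\|F\|_{L^{q/2}([0,1]\times\R)}\lesssim E^{-2c},\qquad3\le q\le4.
\end{equation}

\smallskip\noindent\emph{Step 3: a single block.}
Let $1\le\rho\le\omega^{1/2}$, and let $\alpha,\alpha'\in J_b\times J_b$ satisfy $|\sigma_\alpha-\sigma_{\alpha'}|\le\rho$. Since $D_\alpha,D_{\alpha'}\le W^2$, Lemma~\ref{l:res} shows that the integer $|\alpha'|-|\alpha|$ is $O(\omega^{-1/2})$. It is therefore zero, and the same lemma yields $|D_\alpha-D_{\alpha'}|\lesssim E\rho$. So $|\sqrt{D_\alpha}-\sqrt{D_{\alpha'}}|\lesssim(E\rho)^{1/2}$. Counting as in Step 2, for each $\alpha$ there are $O((E\rho)^{1/2}/\omega)=O(L\rho^{1/2})$ choices of $\alpha'$.

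For a scalar sum $v(t)=\sum_{j\in J_b}c_je^{-it\lambda_j}$, we apply \eqref{e:fejer} to $v$ and to $v^2$ and obtain
\[
\|v\|_{L^2(0,1/\rho)}^2\lesssim\rho^{-1}\|c_j\|_{\ell^2}^2,\qquad\|v\|_{L^4(0,1/\rho)}^4\lesssim\rho^{-\frac12}L\|c_j\|_{\ell^2}^4.
\]
By H\"older's inequality, $\|v\|_{L^q(0,1/\rho)}\lesssim\rho^{-\frac18}L^{\frac12-\frac1q}\|c_j\|_{\ell^2}$. Choose $c_j=a_j\varphi_j(x)$, take the $L^q$ norm in $x$, and use Minkowski's inequality and Lemma~\ref{l:spec}(c). The powers of $L$ cancel:
\begin{equation}\label{e:near}
\|u_b\|_{L^q([0,1/\rho]\times\R)}^2\lesssim\rho^{-\frac14}L^{1-\frac2q}\sum_{j\in J_b}|a_j|^2\|\varphi_j\|_q^2\lesssim_q\rho^{-\frac14}\ell_q^2\sum_{j\in J_b}|a_j|^2.
\end{equation}
Here $\ell_q=1$ for $q<4$ and $\ell_4=(\log(2+E))^{1/4}$.

\smallskip\noindent\emph{Step 4: conclusion.}
Take $\rho=\min(T^{-1},\omega^{1/2})$. By \eqref{e:square}, \eqref{e:far} and \eqref{e:near}, there is $\beta=\beta(m)\in(0,\frac18]$ with
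\[
\|u\|_{L^q([0,T]\times\R)}\lesssim_q\ell_q\bigl(T^{\frac18}+E^{-\beta}\bigr).
\]
This is $O(\ell_qT^\beta)$ if $E\ge T^{-1}$. If $E\le T^{-1}$ or $E\lesssim1$, we use instead the Gagliardo--Nirenberg bound $\|u(t)\|_q\lesssim E^{1/8}$, which gives $T^{1/4}E^{1/8}\lesssim T^{1/8}$.

Now let $f$ be arbitrary, and let $\sum_E\eta_E=1$ be a smooth dyadic partition of unity with $\eta_E$ supported in $[E,4E]$. Since $V\ge0$, Mikhlin multipliers of $H$ are bounded on $L^q$ for $1<q<\infty$ \cite{Hebisch}. Hence $\|h\|_q\sim\|(\sum_E|\eta_E(H)h|^2)^{1/2}\|_q$. By Minkowski's inequality,
\[
\|e^{-itH}f\|_{L^q([0,T]\times\R)}^2\lesssim\sum_E\|e^{-itH}\eta_E(H)f\|_{L^q([0,T]\times\R)}^2,
\]
and (i) and (ii) follow.\qed

\subsection{Sharpness in Theorem~\ref{t:main}}

Let $E=\lambda_{j_0}$, $\omega_0=1/\cA'(E)\sim\omega$ and $K=\lfloor cL\rfloor$, where $c>0$ is small and fixed. Below, $o(1)$ refers to $E\to\infty$. Set
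\[
f=\sum_{0\le k<K}y_{j_0+k},\qquad\text{so that}\quad\|f\|_2^2\sim K/\omega.
\]
Lemma~\ref{l:spec}(a), (b) and Taylor's formula give
\begin{equation}\label{e:linear}
\lambda_{j_0+k}=E+k\omega_0+O(c^2+L^{-2}),\qquad0\le k<K.
\end{equation}

Consider the points $x>0$ with $E-V(x)=\theta^2E$ and $E^{-\eta}\le\theta\le\theta_1$. Here $\theta_1$ is a small constant, and $\eta>0$ is so small that $\theta\omega$, $\theta L$, $\theta^3n$ and $\theta^2E^{1/2}$ tend to infinity. Let $w$ be the derivative of the inverse of $V$ near $+\infty$. On $[E/2,2E]$ we have $w\sim L/E$ and $|w'|\lesssim L/E^2$. Moreover,
\[
S(\lambda,x)=\int_0^{\lambda-V(x)}\sqrt v\,w(\lambda-v)\,dv,\qquad\partial_\lambda S(\lambda,x)=\int_0^{\lambda-V(x)}\frac{w(\lambda-v)}{2\sqrt v}\,dv.
\]
For $|\lambda-E|\lesssim E^{1/2}$ it follows that $S\sim\theta^3n$, $\partial_\lambda S\sim\theta/\omega$ and $|\partial_\lambda^2S|\lesssim(\theta E\omega)^{-1}$. With $\tau=\partial_\lambda S(E,x)$, Lemma~\ref{l:spec}(d) becomes
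\[
y_{j_0+k}(x)=(E-V(x))^{-\frac14}\bigl(\cos(S(E,x)-\tfrac\pi4+k\omega_0\tau)+o(1)\bigr).
\]
Write $\mathcal D(\xi)=\sum_{0\le k<K}e^{-ik\xi}$. By \eqref{e:linear}, for $0\le t\le1$,
\[
2(E-V(x))^{\frac14}|e^{-itH}f(x)|\ge|\mathcal D(\omega_0(t-\tau))|-|\mathcal D(\omega_0(t+\tau))|-(Cc^2+o(1))K.
\]
Suppose that $\omega_0(t-\tau)$ is within $1/K$ of $2\pi\Z$. Then the first term is at least $K/2$. The number $\omega_0(t+\tau)$ is at distance $\sim\theta$ from $2\pi\Z$, so the second term is $O(1/\theta)=o(K)$. These times form a subset of $[0,T]$ of measure $\sim T/K$. Integrating over them and over our range of $x$, we get
\[
\|e^{-itH}f\|_{L^4([0,T]\times\R)}^4\gtrsim TK^3\int\frac{dx}{E-V(x)}\sim\frac{TK^3L}{E}\log E\sim T\log E\,\|f\|_2^4.
\]
This is the lower bound in (iii). If \eqref{e:main} held for some $q>4$, interpolation with $q=2$ would give it for $q=4$, which is impossible.\qed

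\subsection{Proof of Proposition~\ref{p:higher}}

We place a wave packet on a stable circular orbit; compare \cite{BGT} for the sphere. Write $x=(r\cos\vartheta,r\sin\vartheta,z)$ and $y=(r,z)\in(0,\infty)\times\R^{d-2}$. For $\nu>0$ set $V_\nu(y)=\nu r^{-2}+|y|^m$ and
\[
e(\nu)=\inf\Bigl\{\int(|\nabla\Phi|^2+V_\nu\Phi^2)\,r\,dy:\ \int\Phi^2\,r\,dy=1\Bigr\}.
\]
For $\nu=\ell^2$ with $\ell\in\mathbb N$ there is a minimizer $\Phi_\ell\ge0$, and $e^{i\ell\vartheta}\Phi_\ell$ is an eigenfunction of $H$ with eigenvalue $e(\ell^2)$.

Let $E$ be large and $\nu\sim n^2$. The function $V_\nu$ has a unique, nondegenerate minimum at $y_\nu=((2\nu/m)^{1/(m+2)},0)$, and $|y_\nu|\sim L$. By scaling, $V_\nu-\min V_\nu$ is $\sim\omega^2|y-y_\nu|^2$ for $|y-y_\nu|\le|y_\nu|/2$, and is $\gtrsim E$ elsewhere. A bump function of width $\omega^{-1/2}$ shows that $e(\nu)\le\min V_\nu+C\omega\lesssim E$. Hence $\int|\nabla\Phi_\ell|^2r\,dy\lesssim\omega$, and at least half of the mass of $\Phi_\ell$ lies within $C\omega^{-1/2}$ of $y_{\ell^2}$.

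As an infimum of positive increasing affine functions, $e$ is nonnegative, nondecreasing and concave. On $[n^2,4n^2]$ its right derivative $e'$ is thus monotone and $O(E/n^2)=O(L^{-2})$. Take $\sim n/K$ disjoint runs of $K=\lfloor cL\rfloor$ consecutive integers in $[n,2n]$. On one of them, $J$, the quantity $e'(\ell^2)$ varies by $O(L^{-2}K/n)$. Since $\ell^2$ varies by $O(nK)$ on $J$, and is affine there up to $O(K^2)$, we have
\[
e(\ell^2)=e_0+\omega_0\ell+O(c^2),\qquad\ell\in J,
\]
for some real $e_0,\omega_0$.

For $\ell\in J$ the points $y_{\ell^2}$ differ by $O(LK/n)=O(\omega^{-1})$. So a single ball $\mathcal B$ of radius $\sim\omega^{-1/2}$ carries half of the mass of every $\Phi_\ell$. Its weighted volume is $v\sim L\omega^{-(d-1)/2}$. On the unit ball one has $\|h\|_{L^2}\le\epsilon\|\nabla h\|_{L^2}+C_\epsilon\|h\|_{L^1}$ for all $\epsilon>0$. Rescaling this gives $\int_{\mathcal B}\Phi_\ell\,r\,dy\gtrsim v^{1/2}$.

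Let $f=\sum_{\ell\in J}e^{i\ell\vartheta}\Phi_\ell$, so that $\|f\|_{L^2}^2\sim K$. For $0\le t\le1$ and $c$ small, $|e^{-itH}f|\ge\frac12\sum_\ell\Phi_\ell$ on the set $\Omega_t=\{y\in\mathcal B,\ |\vartheta-\omega_0t|\le c/K\}$. This set has measure $\sim v/K\sim\omega^{-(d-1)/2}$, and
\[
\int_{\Omega_t}|e^{-itH}f|\gtrsim v^{\frac12}\sim|\Omega_t|^{\frac12}\|f\|_{L^2}.
\]
By H\"older's inequality, $\|e^{-itH}f\|_{L^q}\gtrsim\omega^{\frac{d-1}2(\frac12-\frac1q)}\|f\|_{L^2}$. Let $E\to\infty$.\qed

\section{Proof of well-posedness in \texorpdfstring{$L^2$}{L2}}\label{s:L2}
\subsection{Sufficiency}

Let $2<q<4$, $0<\delta\le1$ and $\Gamma F(t)=\int_0^te^{-i(t-t')H}F(t')\,dt'$. We use \eqref{e:main}, its dual, and the Christ--Kiselev lemma \cite{CK}, which allows the restriction to $t'<t$ because $q'<q$. On $[0,\delta]\times\R$ this gives
\begin{equation}\label{e:duhamel}
\|\Gamma F\|_{C_tL^2_x}+\|\Gamma F\|_{L^q_{t,x}}\lesssim_q\delta^\beta\|F\|_{L^{q'}_{t,x}}.
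\end{equation}
Take $q=p+1$ and $\mathcal N(u)=\pm|u|^{p-1}u$. Then
\[
\|\mathcal N(u)-\mathcal N(v)\|_{L^{q'}}\lesssim(\|u\|_{L^q}+\|v\|_{L^q})^{p-1}\|u-v\|_{L^q}.
\]
So $u\mapsto e^{-itH}f-i\Gamma\mathcal N(u)$ is a contraction on the ball of radius $C\|f\|_2$ in $L^q([0,\delta]\times\R)$, with $\delta$ depending only on an upper bound for $\|f\|_2$. The same estimates give uniqueness, continuity in time and Lipschitz dependence.

For $u=e^{-itH}f-i\Gamma F$ we have $\|u(t)\|_2^2=\|f\|_2^2+2\im\int_0^t\!\int F\bar u$. This is clear for $F\in C_tL^2_x\cap L^{q'}$, and extends to all $F\in L^{q'}$ by \eqref{e:duhamel}. Taking $F=\mathcal N(u)$ shows that mass is conserved, so the solution extends to all times. Finally, \eqref{e:pert} follows from \eqref{e:duhamel} and $\|u\|_{L^q([0,1]\times\R)}\lesssim\|f\|_2$. This proves Corollary~\ref{c:L2}(i).\qed

\subsection{Necessity}

Let $p\ge3$, let $f$ be a finite sum of eigenfunctions, and put $v=e^{-itH}f$. Since $\cH^1\subset L^\infty$, the map $\mathcal N$ is locally Lipschitz on $\cH^1$. For small $\epsilon$, the solution $u_\epsilon$ with datum $\epsilon f$ therefore exists on $[0,T]$, and $u_\epsilon/\epsilon\to v$ in $C([0,T];\cH^1)$. By Duhamel's formula,
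\begin{equation}\label{e:pairing}
\langle u_\epsilon(T)-\epsilon v(T),v(T)\rangle=-i\int_0^T\!\!\int\mathcal N(u_\epsilon)\bar v.
\end{equation}
Divide by $\epsilon^p$ and let $\epsilon\to0$. If \eqref{e:pert} held, we would obtain $\int_0^T\!\int|v|^{p+1}\le C\|f\|_2^{p+1}$ for all such $f$. This contradicts Theorem~\ref{t:main}(iii).\qed

\section{The cubic equation below the energy space}\label{s:cubic}

In this section $p=3$ and $\|f\|_2\le M$, and constants may depend on $M$. For $f\in\cH^1$ the solution conserves mass and the energy $\|u\|_{\cH^1}^2\pm\frac12\|u\|_4^4$, and depends continuously on $f$ (see \cite{Cazenave}). Since $\|u\|_4^4\le\|u\|_2^3\|u'\|_2$, it is global and
\begin{equation}\label{e:energy}
\|u\|_{L^\infty_{t,x}}\lesssim\|u\|_{L^\infty_t\cH^1}\lesssim\|f\|_{\cH^1}.
\end{equation}
We call these \emph{energy solutions}.

Let $3\le q<4$, and define $r\in(4,6]$ by $\frac1q+\frac1r=\frac12$. Then
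\[
\|\mathcal N(u)-\mathcal N(v)\|_{L^{q'}}\lesssim(\|u\|_{L^r}^2+\|v\|_{L^r}^2)\|u-v\|_{L^q}.
\]
By \eqref{e:main} and \eqref{e:duhamel}, there is $c_q>0$ such that any two solutions in $C_tL^2_x\cap L^r_{t,x}$ on $[0,\delta]\times\R$, $\delta\le1$, satisfy
\begin{equation}\label{e:lip}
\|u-v\|_{C_tL^2_x\cap L^q_{t,x}}\lesssim_q\|u(0)-v(0)\|_2\qquad\text{if}\quad\delta^\beta(\|u\|_{L^r}^2+\|v\|_{L^r}^2)\le c_q.
\end{equation}
So we need an a priori bound in $L^r$ for some $r>4$.

\subsection{Lemmas}

\begin{lem}\label{l:local}
For each $s\in(0,1)$ there is $r\in(4,6]$ such that all energy solutions satisfy
\[
\int_0^T\!\!\int|u|^r\lesssim_s(1+T)(1+Y),\qquad Y=\sup_{0\le t\le T}\|u(t)\|_{\cH^s}.
\]
\end{lem}

\begin{proof}
Since $\beta$ does not depend on $q$, we can take $q$ so close to $4$ that $\theta=1-q/r$ satisfies $\theta<s(1-\theta)$ and $(6+2/\beta)\theta\le s$. Define $N$ by $N^s=1+Y$. For $k\ge0$ let $u_k$ be the solution with datum $P_{\le4^kN^2}f$, and let $u_{-1}=0$. Then $\|u_k(0)-u_{k-1}(0)\|_2\lesssim2^{-ks}$, and $\|u_k\|_{L^\infty}\lesssim2^kN$ by \eqref{e:energy}.

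Fix $k_0$ and let $\Theta(\delta)=\max_{k\le k_0}\|u_k\|_{L^r([0,\delta]\times\R)}$. If $2\delta^\beta\Theta(\delta)^2\le c_q$, then \eqref{e:lip} and H\"older's inequality give
\[
\Theta(\delta)\le\sum_{k=0}^{k_0}\|u_k-u_{k-1}\|_{L^q}^{1-\theta}\|u_k-u_{k-1}\|_{L^\infty}^\theta\lesssim\sum_{k\ge0}2^{-ks(1-\theta)}(2^kN)^\theta\lesssim N^\theta.
\]
The function $\Theta$ is continuous and vanishes at $0$. Hence $\Theta(\delta)\lesssim N^\theta$ for $\delta=cN^{-2\theta/\beta}$, with $c$ small and independent of $k_0$. Letting $k_0\to\infty$, we get $\|u\|_{L^r([0,\delta]\times\R)}\lesssim N^\theta$. The same holds from any initial time in $[0,T]$. Thus $\int_0^T\!\int|u|^r\lesssim(1+T)N^{(r+2/\beta)\theta}\le(1+T)N^s$.
\end{proof}

The second lemma controls the flow of mass to high energies. It uses a correction term, as in the $I$-method \cite{CKSTT,KT}, and it recovers the Sobolev norm by integrating a resolvent weight, as in \cite{KVZ}. In the presence of $V$, the correction is supplied by Lemma~\ref{l:identity}.

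\begin{lem}\label{l:flux}
For $0<s<\frac12$ and $T>0$, all energy solutions satisfy
\[
\|u(T)\|_{\cH^s}^2\lesssim_s\|f\|_{\cH^s}^2+1+\int_0^T\!\!\int|u|^4.
\]
\end{lem}

\begin{proof}
Let $U=V+\kappa^2$ and $A=H+\kappa^2$, where $\kappa\ge\kappa_0$ and $\kappa_0$ is large.

\smallskip\noindent\emph{Step 1: the resolvent.}
We have $A1=U$. Since $|V'|+|V''|\lesssim U$, we also have $A(1/U)=1-(1/U)''\ge\frac12$. The kernel of $A^{-1}$ is positive and symmetric, and the maximum principle gives $A^{-1}U\le1$ and $A^{-1}1\le2/U$. By Schur's test, $UA^{-1}$ has norm at most $2$ on every $L^a$. If $g=A^{-1}h$, then $g=(\kappa^2-\partial_x^2)^{-1}(h-Vg)$. Young's inequality therefore gives, for $1\le a\le b\le\infty$,
\begin{equation}\label{e:resolvent}
\|Ug\|_a\lesssim\|h\|_a,\qquad\kappa^2\|g\|_b+\kappa\|g'\|_b\lesssim\kappa^{\frac1a-\frac1b}\|h\|_a.
\end{equation}

\smallskip\noindent\emph{Step 2: the correction.}
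Let $g=\sum b_j\varphi_j$ be a finite sum and $u=Ag$. Apply the notation of Lemma~\ref{l:identity} to $\phi_i=\varphi_{j_i}$, and write $\mathbf b=b_{j_1}b_{j_2}\bar b_{j_3}\bar b_{j_4}$. Summing over all quadruples, define
\[
Q(u)=\sum\bigl[(\sigma+\wt\sigma)B-2(\Pi+\wt\Pi)I\bigr]\mathbf b,\qquad Z(u)=\sum(\sigma+\wt\sigma)R\,\mathbf b.
\]
Symmetrization gives $4i\im\int|u|^2u\bar g=\sum(\Pi\wt\sigma-\wt\Pi\sigma)I\,\mathbf b$. By \eqref{e:identity},
\[
4(\Pi\wt\sigma-\wt\Pi\sigma)I=(\sigma-\wt\sigma)\bigl[(\sigma+\wt\sigma)B-2(\Pi+\wt\Pi)I\bigr]+(\sigma+\wt\sigma)R.
\]
The linear flow multiplies $\mathbf b$ by $e^{-it(\sigma-\wt\sigma)}$. Hence
\begin{equation}\label{e:normal}
16\im\int|u|^2u\bar g=\frac d{dt}\Big|_{t=0}Q(e^{-itH}u)-iZ(u).
\end{equation}

In physical space, each factor $\mu_i$ turns one copy of $g$ into $u$. Integrate by parts whenever a derivative falls on $u$, and use $g''=Ug-u$. Then $Q(u)$ becomes a fixed linear combination of integrals
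\[
\int h_1h_2g_3g_4,\qquad\int h_1(Ug_2)g_3g_4,\qquad\int h_1g_2'g_3'g_4,
\]
where $h_i\in\{u,\bar u\}$ and $g_i=A^{-1}h_i$. For arbitrary $h_i$, H\"older's inequality and \eqref{e:resolvent} bound each of these by
\begin{equation}\label{e:Q}
C\kappa^{-3}\prod_{i=1}^4\|h_i\|_{a_i},\qquad\text{provided}\quad\sum_{i=1}^4\frac1{a_i}=2,\quad\frac1{a_1}+\frac1{a_2}\le1.
\end{equation}
Indeed, we keep the exponents $a_1,a_2$ and raise $a_3,a_4$ at a total cost of one power of $\kappa$. In particular $|Q(u)|\lesssim\kappa^{-3}\|u\|_2^4$. Likewise, $Z(u)$ is a combination of the integrals $\int h_1(V''g_2)g_3g_4$ and $\int h_1(V'g_2)g_3'g_4$, so $|Z(u)|\lesssim\kappa^{-3}\|u\|_4^4$. By density, the time-integrated form of \eqref{e:normal}, and hence \eqref{e:normal} itself, holds for all $u\in\cH^1$.

\smallskip\noindent\emph{Step 3: almost conservation.}
Let $u$ be an energy solution, so that $e^{itH}u(t)$ is $C^1$ with values in $\cH^1$. Put
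\[
\mathcal T_\kappa(u)=\langle HA^{-1}u,u\rangle=\|u\|_2^2-\kappa^2\langle A^{-1}u,u\rangle.
\]
Then $\frac d{dt}\mathcal T_\kappa(u)=\mp2\kappa^2\im\int|u|^2u\bar g$. The derivative of $Q(u(t))$ is the linear contribution in \eqref{e:normal}, plus terms in which one $h_i$ is replaced by $|u|^2u$ or its conjugate. In \eqref{e:Q}, give that entry the exponent $\frac43$, give another entry among the first two the exponent $4$, and give the remaining two the exponent $2$. These terms are thus $O(\kappa^{-3}\|u\|_4^4)$. We obtain
\[
\Bigl|\frac d{dt}\Bigl(\mathcal T_\kappa(u)\pm\frac{\kappa^2}8Q(u)\Bigr)\Bigr|\lesssim\kappa^{-1}\|u\|_4^4,
\]
and therefore
\[
\mathcal T_\kappa(u(T))\le\mathcal T_\kappa(f)+C\kappa^{-1}\Bigl(1+\int_0^T\!\!\int|u|^4\Bigr).
\]
Integrate against $\kappa^{2s-1}d\kappa$ over $[\kappa_0,\infty)$. The error is integrable since $s<\frac12$, and $\int_{\kappa_0}^\infty\frac\lambda{\lambda+\kappa^2}\kappa^{2s-1}d\kappa\sim_s\lambda^s$ for $\lambda\ge1$.
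\end{proof}

\subsection{Proof of Theorem~\ref{t:cubic}(i)}

Apply both lemmas with $s_0=\min(s,\frac14)$. Since $|u|^4\le|u|^2+|u|^r$, an energy solution satisfies
\[
Y^2\lesssim\|f\|_{\cH^{s_0}}^2+(1+T)(1+Y),\qquad Y=\sup_{0\le t\le T}\|u(t)\|_{\cH^{s_0}}.
\]
Thus $Y\lesssim\|f\|_{\cH^{s_0}}+1+T$. By Lemma~\ref{l:local} and time reversal, $\|u\|_{L^r([-T,T]\times\R)}$ is bounded in terms of $T$ and $\|f\|_{\cH^s}$.

Now let $f\in\cH^s$, and let $u_k$ be the energy solution with datum $f_k=P_{\le4^k}f$. Iterating \eqref{e:lip}, we see that $(u_k)$ converges in $C_tL^2_x\cap L^q_{t,x}$ on $[-T,T]$. The limit $u$ inherits the $L^r$ bound and solves \eqref{e:NLS}. It is a Lipschitz function of $f$, for the $L^2$ norms, on bounded subsets of $\cH^s$. Any two solutions in the stated class lie locally in a common $L^r$ with $4<r\le6$, so uniqueness also follows from \eqref{e:lip}.

It remains to pass from $L^2$ to $\cH^s$, which we do in the manner of Bona--Smith \cite{BS}. By the Lipschitz bound and \eqref{e:energy}, for $|t|\le T$,
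\[
2^{ks}\|(1-P_{\le4^k})u(t)\|_2\le2^{ks}\bigl(\|u(t)-u_k(t)\|_2+2^{-k}\|u_k(t)\|_{\cH^1}\bigr)\lesssim c_k(f),
\]
where $c_k(f)=2^{ks}(\|f-f_k\|_2+2^{-k}\|f_k\|_{\cH^1})$. Each $c_k$ is a seminorm, and $\sum_kc_k(f)^2\lesssim\|f\|_{\cH^s}^2$ because $0<s<1$. So $\sum_{k\ge k_0}c_k(f)^2\to0$ uniformly on compact subsets of $\cH^s$. Hence $P_{\le4^{k_0}}u(t)\to u(t)$ in $\cH^s$, uniformly for $|t|\le T$ and for $f$ in a compact set. Together with continuity in $L^2$, this gives continuity in $\cH^s$ with respect to both $t$ and $f$.\qed

\subsection{Proof of Theorem~\ref{t:cubic}(ii)}

Take $f$ from Theorem~\ref{t:main}(iii) with $\|f\|_2=1$, and put $v=e^{-itH}f$ and $\Lambda=(\log E)^{1/4}$. Then $\|v\|_{L^4([0,T]\times\R)}\sim_T\Lambda$. Fix a small $\delta>0$, define $\epsilon$ by $\epsilon^2\Lambda^4=\delta$, and let $u$ be the solution with datum $\epsilon f$.

By \eqref{e:energy}, $\|u(t)\|_{\cH^1}\lesssim\epsilon E^{1/2}$, so the Gagliardo--Nirenberg inequality gives $\|(1-P_{\le E^4})u(t)\|_4\lesssim\epsilon/E$. By Theorem~\ref{t:main}(ii) and the Christ--Kiselev lemma, $P_{\le E^4}\Gamma$ maps $L^{4/3}_{t,x}$ to $L^4_{t,x}$ with norm $O(\Lambda^2)$. Thus on $[0,t]\times\R$, for every $t\le T$,
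\[
\|u-\epsilon v\|_{L^4}\lesssim\Lambda^2\|u\|_{L^4}^3+\epsilon/E.
\]
A continuity argument in $t$ yields $\|u-\epsilon v\|_{L^4}\lesssim(\delta+E^{-1})\epsilon\Lambda$. For $\delta$ small and $E$ large, \eqref{e:pairing} then gives
\[
\|u(T)-\epsilon v(T)\|_2\ge\epsilon^3\|v\|_{L^4}^4-C(\delta+E^{-1})\epsilon^3\Lambda^4\gtrsim_T\delta\epsilon.
\]
The derivative of the flow at $0$ in each fixed direction is $e^{-iTH}$. Since $\epsilon\to0$ as $E\to\infty$, the flow is not Fr\'echet differentiable there.\qed

\appendix
\section{Proof of Lemma~\ref{l:spec}}

Integrating \eqref{e:V}, we find $x_0$ such that $V\sim xV'\sim|x|^m$ and $(\sqrt V)''\sim|x|^{m/2-2}$ for $|x|\ge x_0$. Hence $X\sim L$, and $\lambda-V(x)\sim\lambda(X-x)/L$ for $0\le x\le X$. The same holds on the left.

\smallskip\noindent\emph{Part \textup{(a)}.}
Unmarked integrals are over $\{V<\lambda\}$. First, $2\pi\cA'=\int(\lambda-V)^{-1/2}\sim\omega^{-1}$. Choose $h\in C^1(\R)$ with $h=V/V'$ for $|x|\ge x_0$. Integrating $\int h'(\lambda-V)^{1/2}$ by parts gives
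\[
\pi\lambda\cA'=\int(h'+\tfrac12)(\lambda-V)^{\frac12}-\frac12\int_{|x|\le x_0}(hV'-V)(\lambda-V)^{-\frac12}.
\]
Differentiating in $\lambda$,
\[
2\pi\lambda\cA''=\int(h'-\tfrac12)(\lambda-V)^{-\frac12}+O(\lambda^{-\frac32}).
\]
For $|x|\ge x_0$ we have $\frac12-h'=2V^{3/2}(\sqrt V)''/(V')^2\sim1$. The set $|x|\le x_0$ contributes $O(\lambda^{-1/2})=o(\omega^{-1})$. This proves (a).

\smallskip\noindent\emph{Parts \textup{(b)--(d)}.}
With $x=Lz$, the eigenvalue equation reads $y_{zz}=n^2V_\lambda y$, where $V_\lambda(z)=V(Lz)/\lambda-1$. On $z\ge0$, let $\zeta$ be the increasing solution of $\zeta(\zeta')^2=V_\lambda$ that vanishes at $X/L$, and put $\xi=n^{2/3}\zeta$. We use Olver's error bound \cite[Chapter 11, Theorem 3.1]{Olver} in the following form. If
\begin{equation}\label{e:olver}
\int_0^\infty|\zeta|^{-\frac12}(\zeta')^{-\frac12}\bigl|\bigl((\zeta')^{-\frac12}\bigr)''\bigr|\,dz\lesssim1,
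\end{equation}
then the solution that decays at $+\infty$ can be normalized as
\begin{gather*}
y=\sqrt\pi\,n^{\frac16}\lambda^{-\frac14}(\zeta')^{-\frac12}\bigl(\operatorname{Ai}(\xi)+\varepsilon(\xi)\bigr),\\
\langle\xi\rangle^{\frac14}|\varepsilon(\xi)|+\langle\xi\rangle^{-\frac14}|\varepsilon'(\xi)|\lesssim n^{-1}\exp\bigl(-\tfrac23\xi_+^{3/2}\bigr).
\end{gather*}
Condition \eqref{e:olver} holds uniformly in $\lambda$. Indeed, $V_\lambda$ is bounded in $C^2$ on bounded sets, and near its only zero it is bounded in $C^3$ with $V_\lambda'\sim1$. So on bounded sets $\zeta$ is bounded in $C^3$ and $\zeta'\sim1$. For large $z$ we have $\zeta\sim z^{(m+2)/3}$, and the integrand is $O(z^{-2-m/2})$.

The asymptotics of $\operatorname{Ai}$ now give the expansion in (d), together with
\begin{equation}\label{e:envelope}
\lambda^{\frac14}|y(x)|\lesssim
\begin{cases}
(n^{-\frac23}+|x-X|/L)^{-\frac14},&0\le x\le2X,\\
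e^{-cnx/L},&x\ge2X.
\end{cases}
\end{equation}
These imply $\int_0^\infty y^2\,dx\sim L\lambda^{-1/2}=\omega^{-1}$. With $S_+=S(\lambda,0)$, we also get
\[
\lambda^{\frac14}y(0)=\cos(S_+-\tfrac\pi4)+O(n^{-1}),\qquad\lambda^{-\frac14}\partial_xy(0)=\sin(S_+-\tfrac\pi4)+O(n^{-1}).
\]
The solution $\wt y$ that decays at $-\infty$ obeys the reflected formulas, with $S_-=\pi\cA(\lambda)-S_+$. At $\lambda=\lambda_j$ the two solutions are proportional, with a factor of modulus $\sim1$. This completes (d). Their Wronskian is $\sin(\pi\cA(\lambda)-\frac\pi2)+O(n^{-1})$, so $\cA(\lambda_j)-\frac12$ is within $O(n^{-1})$ of an integer. Comparing the zeros of $y$ and $\wt y$ with those of $\operatorname{Ai}$ shows that this integer is the number of zeros of $\varphi_j$, which is $j$. This is the Bohr--Sommerfeld rule (b).

The bounds for $\varphi_j$ and $V\varphi_j$ in (c) follow by integrating \eqref{e:envelope} and its reflection. The bound for $\varphi_j'$ follows from $\|\varphi_j'\|_4^2\lesssim\|\varphi_j\|_4\|\varphi_j''\|_4$ and $\varphi_j''=(V-\lambda)\varphi_j$.\qed

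\end{document}
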